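# A Common Source of Superlinearity in Davenport-Schinzel Sequences

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $\mathrm{Ex}(\sigma,n)$ be the extremal function of the forbidden subsequence $\sigma$, and let $\alpha$ be the inverse-Ackermann function. In 2007 Pettie proved that $\mathrm{Ex}(\sigma,n)=\Omega(n\alpha(n))$ for every $\sigma$ in an infinite set $\Psi$, which consists of $ababa$ and the sequences generated from 17 prototypes.

We give a short, self-contained proof of this theorem. It uses one family of chains in a binary forest, governed by one invariant. Read from right to left, the forest gives a sequence that avoids $ababa$. Read from left to right, it gives a sequence that avoids all the other members of $\Psi$, for the same reason in every case. The resulting bound is $\mathrm{Ex}(\sigma,n)\ge n\alpha(n)-4\|\sigma\|n$, where $\|\sigma\|$ is the number of distinct symbols in $\sigma$.

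# 1 Introduction

A generalized Davenport-Schinzel sequence is a sequence that avoids a fixed pattern $\sigma$ and in which equal symbols are not too close together. Its length is at most slightly superlinear in the size of its alphabet [2], and a basic problem is to decide for which $\sigma$ it can be superlinear at all. Hart and Sharir [1] found the first example, $\mathrm{Ex}(ababa,n)=\Theta(n\alpha(n))$. Klazar [3] found one that does not contain $ababa$. Pettie [6] then produced an infinite set $\Psi$ of examples. His main theorem [6, Theorem 5.1] states that $\mathrm{Ex}(\sigma,n)=\Omega(n\alpha(n))$ for all $\sigma\in\Psi$.

The proof in [6] builds an explicit system of path compressions on a tree with labeled levels. It gives the symbols of $\sigma$ the roles of binder, guard, trap and trapped symbol. It then shows that an occurrence of $\sigma$ forces further occurrences of its symbols, which complete an $ababa$. The argument divides into cases according to which roles coincide.

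**New Results.** We prove the theorem for all of $\Psi$ from first principles. Three things make the proof short.

1. All we need to know about the construction is one condition on pairs of chains (Definition 3.1). It survives the recursion almost by inspection.
2. The condition has a consequence (Lemma 3.4) that does not depend on the direction in which the forest is read. One application of it excludes $ababa$ from one reading. Three applications exclude the rest of $\Psi$ from the other.
3. The roles and the prototypes drop out. We use only that the pattern contains a *snare*: a sequence $\pi st$ in which $\pi$ contains $stt$, ends in $t$, and cannot be cut into two pieces with disjoint alphabets.

The Ackermann estimate, which [6] omits, is proved in full.

**Related Work.** The double recursion in Lemma 3.2 is that of Tarjan [9] and Hart and Sharir [1], arranged as a composition of trees as in [6]. The postorder transcription also comes from [1, 6]. Our invariant merges the content of Lemmas 3.3 and 3.4 of [6], and our use of connectedness abstracts the binder argument given there.

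The closest later work is Pettie's proof [7] that $\mathrm{Ex}(abcacbc,n)=\Theta(n\alpha(n))$. It modifies the Hart-Sharir sequences so that they avoid $abcacbc$, at the price of containing $ababa$. The idea of giving up $ababa$-freeness is his, and our left-to-right reading should be regarded as a form of that modification. As we recall it, [7] also treats longer patterns like the $\tau_l$ of Section 4. We have not checked this against its text, and we claim no priority for the superlinearity of these patterns. The constructions in that line of work (see [8] for a unified account) operate on the sequences themselves, using live and dead blocks, composition, shuffling, and a list of inductive properties. Our contribution is a proof that needs none of these and treats $ababa$ and all snares together. The final steps of taking disjoint copies and thinning greedily are standard; see [2, 4].

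# 2 Notation

We write $\|\sigma\|$ for the number of distinct symbols in $\sigma$. A sequence *contains* $\sigma$ if it has a subsequence equal to $\sigma$ up to a one-to-one renaming of symbols, and *avoids* $\sigma$ otherwise. It is *$c$-regular* if any two occurrences of the same symbol are at distance at least $c$.

**Definition 2.1** $\mathrm{Ex}(\sigma,n)$ *is the greatest length of a $\|\sigma\|$-regular sequence that has $n$ distinct symbols and avoids $\sigma$.*

Our forests are ordered from left to right, and every internal vertex has two children. A forest with $L$ leaves therefore has fewer than $2L$ vertices. We write $u\triangleleft v$ if $u$ is a proper descendant of $v$, and $u\trianglelefteq v$ if equality is allowed.

We use the following version of Ackermann's function and its inverse:

$$A_1(m)=2^m,\qquad A_k(0)=2,\qquad A_k(m)=A_{k-1}(A_k(m-1))\quad(k\ge2,\ m\ge1),$$

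$$\alpha(n)=\min\{k\ge 1: A_k(1)\ge n\}.$$

Each $A_k$ is increasing. The other usual definitions change $\alpha$ by $O(1)$.

# 3 Chain Systems

A *chain* $t$ in a forest consists of a leaf $o(t)$, called its *origin*, together with some ancestors of that leaf. Its highest vertex is $\mathrm{top}(t)$. Different chains may have the same vertices.

**Definition 3.1** *A* chain system *is a forest with a linearly ordered family of chains such that:*

**(A)** *If $s<t$, then $o(s)$ is equal to or to the left of $o(t)$.*

**(B)** *Let $s\ne t$, $v\in t$ and $o(s)\trianglelefteq v$. If $s$ has a vertex $w$ with $v\triangleleft w\trianglelefteq \mathrm{top}(t)$, then $v\in s$ and $t<s$.*

Condition (A) is an ordering convention, and (B) is the invariant. Both are preserved when chains are discarded or when systems are placed side by side.

**Lemma 3.2** *For all $k\ge1$ and $m\ge0$ there is a chain system $S(k,m)$, on a forest of two trees, in which every chain has $k$ vertices and every leaf is the origin of exactly $m$ chains. Its number of leaves $L(k,m)$ satisfies*

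$$L(1,m)=L(k,0)=2,\qquad L(k,m)=b\cdot L(k-1,b)\ \text{ where } b=L(k,m-1)\quad(k\ge2,\ m\ge1).$$

**Proof:** If $k=1$ or $m=0$, take two isolated vertices with $m$ one-vertex chains at each. Then (B) is vacuous.

Otherwise, by induction on $(k,m)$ in lexicographic order, let $D=S(k,m-1)$, which has $b$ leaves, and let $U=S(k-1,b)$. For each leaf $y$ of $U$, take a new copy of $D$ and make its two roots the children of $y$. If $t_1<\dots<t_b$ are the chains of $U$ that originate at $y$, extend $t_i$ by the $i$th leaf of this copy. Call the extended chains *upper* and the chains of the copies *lower*.

Every chain now has $k$ vertices, and every leaf is the origin of one upper chain and $m-1$ lower chains. Order the chains by their origins. At each leaf, put the upper chain first and keep the lower chains in their old order. This gives (A), and it preserves the order within $U$ and within each copy of $D$.

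Let $s,t,v,w$ be as in (B).

- *Suppose $t$ is lower.* Then $w$ is an internal vertex of the copy containing $t$. Upper chains meet that copy only in leaves, so $s$ belongs to the copy too. Apply (B) in $D$.
- *Suppose $t$ is upper and $v$ is a vertex of $U$.* Then $w$ is a vertex of $U$, so $s$ is upper, and its old origin lies at or below $v$. Apply (B) in $U$.
- *Suppose $t$ is upper and $v=o(t)$.* Then $o(s)=v$, and $t$ is the first chain at that leaf. □

**Lemma 3.3** $2^mL(k,m)\le A_{k+1}(m)$.

**Proof:** For $m=0$ both sides equal 2. For $k=1$ the claim is $2^{m+1}\le A_2(m)$, which holds because $A_2$ at least doubles at each step. Otherwise let $b=L(k,m-1)$. By the recurrence, $b$ is a power of two and $b\ge2^m$, so $2^mb\le b^2\le2^b$. Using the inductive hypothesis twice,

$$2^mL(k,m)\le 2^bL(k-1,b)\le A_k(b)\le A_k(A_{k+1}(m-1))=A_{k+1}(m).\qquad\square$$

We now transcribe a chain system, using its chains as symbols. The *block* $\xi(v)$ lists the chains that contain $v$ in increasing order, and we say that its letters occur *at* $v$. Let $\Xi^{\rightarrow}$ be the concatenation of the blocks in left-to-right postorder. Let $\Xi^{\leftarrow}$ be the concatenation of the same blocks, still increasing, in right-to-left postorder. For example, the first tree of $S(2,2)$ gives

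$$\Xi^{\rightarrow}=(12)(34)(24)(56)(78)(68)(1357),\qquad \Xi^{\leftarrow}=(78)(56)(68)(34)(12)(24)(1357).$$

Both readings have the following two properties.

**(P1)** The vertices $u\trianglelefteq v$ are visited consecutively, with $v$ last. In particular, every path from a leaf to a root is visited from the bottom up.

**(P2)** If $o(t)$ is visited no later than $o(s)$, and some occurrence of $s$ precedes an occurrence of $t$ at $v$, then $o(s)\trianglelefteq v$.

Property (P2) follows from (P1), since $o(s)$ is visited between $o(t)$ and $v$, inclusive. The next lemma is the only place where (B) is applied to a transcription.

**Lemma 3.4** *Let $s\neq t$. Suppose that $tst$ is a subsequence of either reading, that its first letter occurs at $v$, and that $o(s)\trianglelefteq v$. Then $v\in s$ and $t<s$.*

**Proof:** Let the other two letters occur at $w$ and $v'$. All of $v,w,v'$ lie on the path from $o(s)$ to the root, so $v\trianglelefteq w\trianglelefteq v'\trianglelefteq\mathrm{top}(t)$ by (P1). If $w=v$, then $s$ follows $t$ in the increasing block $\xi(v)$. If $w\ne v$, apply (B). □

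**Corollary 3.5** $\Xi^{\leftarrow}$ *avoids* $ababa$.

**Proof:** An occurrence of $ababa$ includes both $abab$ and $baba$, so it yields a subsequence $stst$ with $s<t$. Let its second letter occur at $v$. By (A), this reading visits $o(t)$ no later than $o(s)$, so $o(s)\trianglelefteq v$ by (P2). Lemma 3.4 gives $t<s$, a contradiction. □

# 4 Describing the Forbidden Subsequences

A sequence is *connected* if it is not the concatenation of two nonempty sequences with disjoint alphabets.

**Definition 4.1** *A* snare *is a sequence $\pi st$, where $s$ and $t$ are distinct symbols and $\pi$ is a connected sequence that ends in $t$ and has $stt$ as a subsequence.*

The examples we need are

$$\tau_l=x_1\,s\;\;x_2x_1\;\;x_3x_2\;\cdots\;x_{l+1}x_l\;\;t\,s\,t,\qquad\text{where } x_{l+1}=t \text{ and } l\ge1.$$

Thus $\tau_1=abcacbc$ and $\tau_2=abcadcdbd$, up to renaming. Remove the final $st$ from $\tau_l$. In what remains, $x_1$ is the first letter, $x_{l+1}$ is the last, and each $x_i$ alternates with $x_{i+1}$. The remainder is therefore connected, and $\tau_l$ is a snare.

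The set $\Psi$ of [6, Section 4] consists of $ababa$ and the sequences generated by the following codes:[^1]

$$\begin{array}{lllll}
\heartsuit\clubsuit\spadesuit\clubsuit, & \heartsuit\spadesuit X, & \heartsuit\diamondsuit\spadesuit\spadesuit\clubsuit, & \diamondsuit\heartsuit\spadesuit\spadesuit\clubsuit, & {\star}\clubsuit\spadesuit{\star^*}\heartsuit\clubsuit,\\
{\star}\spadesuit{\star^*}\heartsuit X, & Y\spadesuit{\star^*}\spadesuit{\star^*}\heartsuit\clubsuit, & Y\spadesuit{\star^*}\heartsuit\spadesuit\clubsuit, & {\star}\spadesuit{\star^*}Z{\star^*}\heartsuit\clubsuit, & {\star}\spadesuit{\star^*}\diamondsuit{\star^*}\heartsuit\spadesuit\clubsuit.
\end{array}$$

Here $\star^*$ stands for any number of stars, and

$$X\in\{(\diamondsuit\spadesuit\clubsuit),\ (\diamondsuit\spadesuit)\clubsuit,\ \diamondsuit\spadesuit\clubsuit\},\qquad Y\in\{{\star}\diamondsuit,\ \diamondsuit{\star}\},\qquad Z\in\{(\diamondsuit\spadesuit),\ \diamondsuit{\star^*}\spadesuit\}.$$

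An *element* of a code is a parenthesized group or a single character outside parentheses. Each element stands for one symbol. Let $x_1,\dots,x_l$ be the elements $\star$ and $\heartsuit$, in order. Let $s$ be the first $\spadesuit$, and let $t=x_{l+1}$ be the last element. In every code on the list, $s$ lies strictly between $x_1$ and $x_2$.

A code generates a sequence by listing the labels of a tree in postorder. The tree need not be unique, but by its definition in [6] it always has these features.

1. Its leaves are labeled, from left to right, by the elements of the code.
2. It has internal nodes $y_1,\dots,y_l$ labeled $x_1,\dots,x_l$. The node $y_1$ is the parent of the leaves $x_1$ and $x_2$. For $i>1$, the node $y_i$ is the parent of $y_{i-1}$ and of the leaf $x_{i+1}$.
3. Above $y_l$ are three nodes whose labels, read upward, form a word that begins with $t$ and ends with $st$.

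**Lemma 4.2** *Every member of $\Psi$ other than $ababa$ contains some $\tau_l$.*

**Proof:** The postorder visits the leaves $x_1,s,x_2$, then $y_1$, the leaf $x_3$, $y_2$, and so on up to the leaf $x_{l+1}$ and $y_l$. The three nodes above $y_l$ then supply $tst$. Together these labels spell $\tau_l$. □

[^1]: We correct two misprints in [6]. Its Definition 4.5 has $abab$ for $ababa$. In the one-trap case, the label of the top node $z_3$ is printed as $j_1^\spadesuit$, whereas the examples and the proof of Theorem 5.1 there show it to be $j_1^\clubsuit$.

# 5 Superlinear Lower Bounds

**Lemma 5.1** $\Xi^{\rightarrow}$ *avoids every snare.*

**Proof:** Suppose that a snare $\pi st$ occurs, and identify its symbols with the corresponding chains. Let the last letter of $\pi$ occur at $v$.

By (P1), the letters of $\pi$ that occur at or below $v$ form a nonempty suffix of $\pi$. If a letter is in this suffix, then so are all earlier occurrences of its symbol in $\pi$, because they lie lower on the same chain. Since $\pi$ is connected, the suffix is all of $\pi$. In particular $o(s)\trianglelefteq v$. Lemma 3.4, applied to the last three letters of the snare, gives $t<s$.

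Since $\pi$ has $stt$ as a subsequence, the snare has a subsequence $s\,t\,t\,s\,t$ whose second letter occurs at some $u\triangleleft v$ and whose third letter occurs at $v$. By (A) and $t<s$, this reading visits $o(t)$ no later than $o(s)$. Hence $o(s)\trianglelefteq u$ by (P2). Lemma 3.4, applied to the second, fourth and fifth letters, gives $u\in s$.

The $s$ at $u$, the $t$ at $v$ and the $s$ that follows $\pi$ now form a subsequence $sts$, and $o(t)\trianglelefteq u$. Lemma 3.4, with $s$ and $t$ exchanged, gives $s<t$. This contradicts $t<s$. □

**Theorem 5.2** *If $\sigma$ contains $ababa$ or a snare, then for all $n\ge1$,*

$$\mathrm{Ex}(\sigma,n)\ge n\alpha(n)-4\|\sigma\|n.$$

*In particular, $\mathrm{Ex}(\sigma,n)=\Omega(n\alpha(n))$ for every $\sigma\in\Psi$.*

**Proof:** Let $c=\|\sigma\|$ and $k=\alpha(n)-2$. We may assume $k\ge1$, since otherwise the bound is negative. By Lemma 3.3 and the definition of $\alpha$, the number $L=L(k,1)$ satisfies $L\le A_{k+1}(1)<n$.

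Place $\lceil n/L\rceil$ copies of $S(k,1)$ side by side, and discard chains until exactly $n$ remain. The forest has fewer than $2n$ leaves, hence fewer than $4n$ vertices. Each reading therefore has $n$ symbols, length $kn$, and fewer than $4n$ blocks. By Corollary 3.5 or Lemma 5.1, one of the two readings avoids $\sigma$.

Scan that reading from its beginning, and delete every letter that equals one of the last $c-1$ letters kept. The result is $c$-regular, avoids $\sigma$, and retains the first occurrence of each symbol. The letters of a block are distinct, so a letter deleted from a block equals one of the last $c-1$ letters kept before that block began. Thus each block loses at most $c-1$ letters, and

$$\mathrm{Ex}(\sigma,n)\ge kn-4(c-1)n\ge n\alpha(n)-4cn.$$

The statement about $\Psi$ follows from Lemma 4.2. □

This completes the proof of Pettie's theorem. One purpose of $\Psi$ was to exhibit infinitely many independent superlinear patterns, and the $\tau_l$ serve that purpose as well.

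**Theorem 5.3** *If $k\ne l$, then $\tau_l$ avoids $\tau_k$.*

**Proof:** Suppose $\tau_l$ contains $\tau_k$. Comparing lengths gives $k\le l$. The embedding sends $t$ to $t$, the only symbol that occurs three times. It then sends $s$ to $s$, the only letter between the last two $t$'s, and $x_1$ to $x_1$, the only letter before the first $s$. In either sequence, $x_i$ and $x_j$ form an alternation of length four exactly when $|i-j|=1$. The indices of the images of $x_1,\dots,x_{k+1}$ therefore go from $1$ to $l+1$ in $k$ unit steps, so $k\ge l$. □

# 6 Discussion

The guard and the second trapped symbol of [6] are needed there because the contradiction is always an occurrence of $ababa$. The sequence $\Xi^{\rightarrow}$ is allowed to contain $ababa$. The contradiction then comes directly from the order of two chains, and those extra symbols have nothing to do. The stars and the binder remain only to make $\pi$ connected, and any other way of doing so works equally well.

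Theorem 5.2 bounds $\mathrm{Ex}(\sigma,n)$ for each $\sigma$ separately, as does the main theorem of [6]. The proof in [6] uses one construction for all of $\Psi$, whereas we use two readings of one forest. A single reading for $ababa$ and all snares would refute Nivasch's conjecture [5] that forbidding both $ababa$ and $abcacbc$ forces linear length.

We have not reproved the two supplementary results of [6]. They concern which patterns occur in the particular sequence constructed there, and the number of minimal superlinear patterns. Our argument also does not decide whether $\tau_l$ is minimal for $l\ge2$.
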